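\documentclass{article}
\usepackage{times}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\title{Proportional Rankings for Structured\\ Dichotomous Preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\calP}{{\cal P}}
\newcommand{\calO}{{\cal O}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}

\maketitle

\begin{abstract}\noindent
A proportional ranking orders the candidates so that every prefix is a fair
committee. For unrestricted approval ballots there may be no ranking whose
prefixes are all in the core, and even justified representation may conflict
with Pareto optimality. We show that one-dimensional structure removes this
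conflict up to a logarithmic error. Every linearly consistent profile, and hence
every candidate interval or voter interval profile, has a ranking whose prefixes
are Pareto optimal and in the core up to an additive term that is logarithmic in
a voter's own utility. The prefixes whose length is a power of two are exactly
in the core. A second ranking has no additive error and inflates the quota by
$1/\ln 2\approx 1.443$. Both rankings can be computed in polynomial time by
letting voters pick candidates along a fixed sequence, and neither guarantee can
be substantially improved by another fixed sequence. We also show that picking
by a common priority order is core stable precisely on totally balanced
profiles.
\end{abstract}

\section{Introduction}
Restricted preference domains serve two purposes in social choice: they make
hard problems tractable, and they provide a way around impossibility theorems.
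For approval ballots, \citet{EL15} introduced a hierarchy of such domains, the
best known being the candidate interval (CI) and voter interval (VI) domains.
Their algorithmic role is now well understood. Proportional Approval Voting can
be computed in polynomial time on CI \citep{Pet18}, on VI \citep{MS26,ALSV26},
and on the linearly consistent (LC) domain, which contains both \citep{ALSV26}.
For a single committee size, structure is no longer needed to guarantee
fairness either. The core \citep{ABC17} was first shown to be non-empty on LC
\citep{PS22}, and is now known to be non-empty for all profiles \citep{BGP26}.

The situation is different when the committee size is not known in advance. One
then needs a \emph{committee monotone} rule or, equivalently, a ranking whose top
$k$ candidates form a fair committee for every $k$ \citep{SLB17}. Whether such a
ranking can always satisfy extended justified representation (EJR) is one of the
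main open questions of the area \citep{LS23}. The answer is positive if
candidates can be elected any number of times \citep{BGPSW24}, and for laminar
and voter extremal interval profiles \citep[see][]{BF26}. In general, Phragm\'en's
sequential rule guarantees cohesive groups about half of their share
\citep{Sko21}. Stronger requirements cannot be met. \citet{BF26} show that no
committee monotone rule combines justified representation with Pareto
optimality, and that none combines EJR with weak Pareto optimality. The latter
result rules out committee monotone rules that always select from the core.

In this paper we show that on LC profiles the core, Pareto optimality and
committee monotonicity can be had together, with an error that is only
logarithmic. We compute a ranking in which every prefix is Pareto optimal, and in
which no coalition can use its share of the seats to raise the utility of each
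of its members from $u$ to $u+\log_2(u+1)+2$ (Theorem~\ref{thm:log}). At powers
of two there is no error at all. Another ranking has no additive error, and is
stable against all coalitions that exceed their quota by a factor of $1/\ln 2$
(Theorem~\ref{thm:ln2}). These results apply to every domain of \citet{EL15}
except the largest one, the possibly single-crossing domain. For the wider class
of totally balanced profiles we obtain an error of order $\sqrt{k}$, up to
logarithmic factors (Theorem~\ref{thm:tb}), and we show that our method fails
outside this class (Proposition~\ref{prop:nottb}).

The closest earlier work is that of \citet{PS22}. For a fixed committee size,
they let the voters of an LC profile buy their best remaining candidates in
order, and round the result at equally spaced quantiles. We take from them the
idea that all voters should favor the same end of the axis. Equally spaced
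quantiles are not nested, however, and in a ranking a choice cannot be revised.
Our main lemma shows that choices may be made in any order, and that
stability against \emph{all} coalitions depends only on how evenly these choices
are spread over \emph{intervals} of voters. This reduces the problem to classic
questions about sequences of points on a line \citep{vdC35,dBE49,Sch72}.

We do not settle the exact question for EJR. It remains open in general, and also
for CI and VI. Our lower bounds apply to sequences that are fixed in advance, and
not to all ranking rules.

\section{Basic Definitions}
Let $C$ be a set of $m$ candidates and let $[n]=\{1,\dots,n\}$ be a set of
voters. A \emph{profile} $\calP=(v_1,\dots,v_n)$ specifies the set
$v_i\subseteq C$ that each voter $i$ approves. The \emph{supporters} of a
candidate $c$ are $N_c=\{i: c\in v_i\}$, and the \emph{utility} of voter $i$ for
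$W\subseteq C$ is $u_i(W)=|v_i\cap W|$. We write $[i:j]$ for $\{i,\dots,j\}$.

A \emph{ranking} is a linear order of $C$, and its \emph{prefix} $W_k$ consists
of its first $k$ candidates. A committee $W$ is \emph{Pareto optimal} if there is
no committee $T$ of the same size such that $u_i(T)\ge u_i(W)$ for all $i$, with
at least one strict inequality.

\begin{definition}
Let $\alpha\ge 1$, and let $\Delta$ be a positive function on the non-negative
integers. A committee $W$ of size $k$ is in the \emph{$(\alpha,\Delta)$-core} if
there are no non-empty $S\subseteq[n]$ and $T\subseteq C$ such that
$$
\alpha|T|\le k|S|/n
\qquad\text{and}\qquad
u_i(T)\ge u_i(W)+\Delta(u_i(W))\quad\text{for all } i\in S.
$$
The \emph{core} is the $(1,1)$-core.
\end{definition}

A group $S$ is \emph{$\ell$-cohesive} if $|S|\ge \ell n/k$ and its members have at
least $\ell$ approved candidates in common. EJR asks that every such group has a
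member with utility at least $\ell$. The core implies EJR: let $T$ consist of
$\ell$ of the common candidates.

\section{Preference Restrictions}
We consider the following four properties of a profile $\calP$.

\begin{enumerate}
\item \emph{Candidate Interval (CI)}: there is an order of the candidates in which
every $v_i$ is an interval.
\item \emph{Voter Interval (VI)}: there is an order of the voters in which every
$N_c$ is an interval.
\item \emph{Linearly Consistent (LC)} \citep{PS22}: there are a numbering of the
voters and an order $\lhd$ of the candidates such that
\begin{equation}\label{eq:lc}
i<j,\quad a\lhd b,\quad b\in v_i,\quad a\in v_j
\qquad\Longrightarrow\qquad b\in v_j.
\end{equation}
\item \emph{Totally Balanced (TB)}: there are no $r\ge 3$ voters and $r$
candidates whose approvals among each other form a single cycle of length $2r$.
\end{enumerate}

We will use \eqref{eq:lc} in the following equivalent form.
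\begin{itemize}
\item[($\star$)] If $a\lhd b$, voter $j$ approves $a$, and some voter $i\le j$
approves $b$, then $j$ approves $b$.
\end{itemize}

\subsection{Relations}
A profile is TB if and only if there are a numbering of the voters and an order
$\lhd$ of the candidates such that
\begin{equation}\label{eq:tb}
i<j,\quad a\lhd b,\quad \{a,b\}\subseteq v_i,\quad a\in v_j
\qquad\Longrightarrow\qquad b\in v_j,
\end{equation}
see \citet{HKS85} and \citet{Lub87}. The following containments are known. We
recall the argument because it supplies the orders that our algorithms need.

\begin{proposition}\label{prop:rel}
CI profiles and VI profiles are LC, and LC profiles are TB.
\end{proposition}
\begin{proof}
For CI, let $\lhd$ be the axis and sort the voters by their last approved
candidate. In \eqref{eq:lc}, the vote $v_j$ contains $a$ and extends at least as
far as $v_i$, so it contains $b$. For VI, sort the candidates by their last
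supporter. In \eqref{eq:lc}, the interval $N_b$ contains $i$ and extends at least
as far as $N_a$, so it contains $j$. Empty votes and unsupported candidates can
be placed anywhere. Finally, \eqref{eq:lc} implies \eqref{eq:tb}.
\end{proof}

Every domain of \citet{EL15}, other than the possibly single-crossing domain, is
contained in CI or in VI. Profiles in which voters and candidates are intervals,
and approval means intersection, are also LC \citep{ALSV26}. The profile
$(\{a,b\},\{a,c\},\{b,c\})$ is possibly single-crossing, but it is not TB.

\subsection{Detection}
Axes for CI and VI can be found by a consecutive ones test \citep{BL76,EL15}, and
Proposition~\ref{prop:rel} turns them into orders satisfying \eqref{eq:lc}.
Orders satisfying \eqref{eq:tb} can be found in polynomial time whenever they
exist \citep{Lub87}. In what follows, an LC profile is given together with its
two orders.

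\section{Algorithms for Ranking}
Our rankings are built one candidate at a time. A candidate is \emph{available}
if it has not been ranked yet.

\begin{definition}\label{def:call}
Let $\calP$ be an LC profile. A \emph{call} to position $p\in[n]$ appends a
candidate $d$ to the ranking, as follows. Let $e$ be the $\lhd$-largest available
candidate in $v_1\cup\dots\cup v_p$. Among the available candidates whose set of
supporters contains $N_e$, let $d$ be one with the most supporters. If $e$ does
not exist, let $d$ be an available candidate with the most supporters.

A sequence $x_1,x_2,\dots$ of points in $[0,1)$ defines the ranking obtained by
calling position $\lfloor nx_t\rfloor+1$ in step $t$, for $t=1,\dots,m$.
\end{definition}

A call takes time $\calO(nm)$. We start by showing that efficiency does not
depend on which positions are called. The proof only uses that no elected
candidate is dominated by an unelected one. For CI and VI, this condition is
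known to imply Pareto optimality \citep{Sch26}.

\begin{lemma}\label{lem:po}
For an LC profile, every committee $W$ obtained by a sequence of calls is Pareto
optimal.
\end{lemma}
\begin{proof}
By Definition~\ref{def:call}, there are no $d\in W$ and $c\notin W$ with
$N_d\subsetneq N_c$. Suppose that $T$ Pareto dominates $W$, and let
$D=W\setminus T$ and $E=T\setminus W$. As long as some $d\in D$ and $e\in E$ have
the same supporters, delete both. The remaining sets have equal size. They are
non-empty, as some voter strictly prefers $T$. They satisfy
\begin{equation}\label{eq:dom}
u_j(E)\ge u_j(D)\qquad\text{for all } j\in[n],
\end{equation}
and $N_d\not\subseteq N_e$ for all $d\in D$, $e\in E$. In particular, every
$d\in D$ has a supporter.

Let $i$ be the first voter who approves a member of $D$, and let
$d\in v_i\cap D$. By \eqref{eq:dom} there is some $e\in v_i\cap E$. If $d\lhd e$,
then ($\star$) gives $N_d\subseteq N_e$, which is impossible. Hence $e\lhd d$,
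and by ($\star$) every voter $j\ge i$ who approves $e$ also approves $d$. This
has two consequences. First, \eqref{eq:dom} remains true when $d$ and $e$ are
deleted, since the voters before $i$ have utility $0$ for $D$. Second, consider
the vector $\mathbf 1_{N_d}-\mathbf 1_{N_e}$. It is non-negative on $[i:n]$, and
it is positive somewhere on $[i:n]$ because $N_d\not\subseteq N_e$. Thus its last
non-zero entry is positive.

Repeating this step pairs up all of $D$ and $E$. It expresses the vector
$(u_j(D)-u_j(E))_{j\in[n]}$, for the sets we started with, as a non-empty sum of
vectors whose last non-zero entry is positive. Such a sum has a positive entry,
which contradicts \eqref{eq:dom}.
\end{proof}

We now turn to stability. The following counting argument holds for arbitrary
profiles, and will be used twice.

\begin{lemma}\label{lem:count}
Let $W,T\subseteq C$. Suppose that $j_1,\dots,j_r$ are voters for which the sets
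$v_{j_h}\cap(T\setminus W)$ are pairwise disjoint, and that $Q_1,\dots,Q_r$ are
pairwise disjoint sets with $Q_h\subseteq W\cap v_{j_h}$. Then
$$
\sum_{h=1}^r\bigl(|Q_h|+u_{j_h}(T)-u_{j_h}(W)\bigr)\le |T|.
$$
\end{lemma}
\begin{proof}
We have $u_{j_h}(T)-u_{j_h}(W)=u_{j_h}(T\setminus W)-u_{j_h}(W\setminus T)$ and
$|Q_h\setminus T|\le u_{j_h}(W\setminus T)$. So the $h$-th summand is at most
$|Q_h\cap T|+u_{j_h}(T\setminus W)$. By disjointness, these bounds add up to at
most $|T\cap W|+|T\setminus W|=|T|$.
\end{proof}

The next lemma is the key step. Note that the coalition $S$ need not be cohesive,
nor contiguous in the order of voters.

\begin{lemma}\label{lem:main}
Let $\calP$ be an LC profile, and let $W_k$ be a prefix of the ranking defined by
a sequence $x_1,x_2,\dots$. Let $\alpha\ge1$, and let $\Delta$ be a positive
non-decreasing function. Suppose that every interval $[y,y+w)\subseteq[0,1)$
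satisfies
\begin{equation}\label{eq:spread}
kw<\alpha\,\bigl(q+\Delta(q)\bigr),
\end{equation}
where $q$ is the number of indices $t\le k$ with $x_t\in[y,y+w)$. Then $W_k$ is
in the $(\alpha,\Delta)$-core.
\end{lemma}
\begin{proof}
Write $W=W_k$. Consider a non-empty $S\subseteq[n]$ and a set $T$ such that
$u_i(T)\ge u_i(W)+\Delta(u_i(W))$ for all $i\in S$. We have to show that
$k|S|/n<\alpha|T|$. Let $E=T\setminus W$. Every member of $S$ approves a
candidate in $E$, and the candidates in $E$ are available in each of the first
$k$ steps.

We cover $S$ by intervals, working from right to left. Let $j_1=\max S$. Given
$j_h$, let $i_h$ be the first voter in $[n]$ who approves a candidate in
$v_{j_h}\cap E$; then $i_h\le j_h$. Let $j_{h+1}$ be the last member of $S$
before $i_h$, and stop if there is none. We obtain pairwise disjoint intervals
$[i_1:j_1],\dots,[i_r:j_r]$ whose union contains $S$. For $h'>h$ we have
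$j_{h'}<i_h$, so $j_{h'}$ approves no candidate in $v_{j_h}\cap E$. Hence the
sets $v_{j_h}\cap E$ are pairwise disjoint.

Let $Q_h$ be the set of candidates that are elected in the first $k$ steps by
calls to positions in $[i_h:j_h]$. These sets are pairwise disjoint. We claim
that $Q_h\subseteq v_{j_h}$. Fix a candidate $c\in v_{i_h}\cap v_{j_h}\cap E$,
and consider such a call, to position $p$. As $c$ is available and $i_h\le p$,
the candidate $e$ of Definition~\ref{def:call} exists, and either $c=e$ or
$c\lhd e$. Moreover, $e$ is approved by some voter $i\le p\le j_h$. By ($\star$),
voter $j_h$ approves $e$, and therefore also the candidate that is elected. This
proves the claim.

Put $q_h=|Q_h|$ and $w_h=(j_h-i_h+1)/n$. Then $q_h$ is the number of indices
$t\le k$ with $x_t\in[(i_h-1)/n,\,j_h/n)$, an interval of length $w_h$. The claim
gives $q_h\le u_{j_h}(W)$. Since $j_h\in S$ and $\Delta$ is non-decreasing, it
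follows that $\Delta(q_h)\le u_{j_h}(T)-u_{j_h}(W)$. By \eqref{eq:spread} and
Lemma~\ref{lem:count},
$$
\frac{k|S|}{n}\le\sum_{h=1}^r kw_h
<\alpha\sum_{h=1}^r\bigl(q_h+u_{j_h}(T)-u_{j_h}(W)\bigr)\le\alpha|T|.\qedhere
$$
\end{proof}

It remains to choose the sequence. Let $s(k)$ denote the number of ones in the
binary expansion of $k$.

\begin{theorem}\label{thm:log}
Given an LC profile, we can compute in time $\calO(nm^2)$ a ranking such that
every prefix $W_k$ is Pareto optimal and lies in the $(1,\Delta_k)$-core, where
$$
\Delta_k(u)=\min\{s(k),\ \log_2(u+1)+2\}.
$$
In particular, $W_k$ is in the core whenever $k$ is a power of two.
\end{theorem}
\begin{proof}
We use the sequence of \citet{vdC35}. If $t-1=\sum_b\beta_b2^b$ in binary, then
$x_t=\sum_b\beta_b2^{-b-1}$. By Lemmas~\ref{lem:po} and~\ref{lem:main}, it
suffices to check \eqref{eq:spread} for $\alpha=1$ and $\Delta=\Delta_k$.

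Write $k=\sum_{b\in B}2^b$, so that $|B|=s(k)$. Split $\{0,\dots,k-1\}$ into
consecutive blocks of sizes $2^b$, $b\in B$, in decreasing order of size. The
block of size $2^b$ starts at a multiple of $2^b$. Its points therefore have the
form $z+i2^{-b}$ for $i=0,\dots,2^b-1$, where $0\le z<2^{-b}$. An interval
$[y,y+w)\subseteq[0,1)$ contains at least $\lfloor 2^bw\rfloor$ of them. Thus
$$
q\ge\sum_{b\in B}\lfloor 2^bw\rfloor
\qquad\text{and}\qquad
kw-q\le\sum_{b\in B}\bigl(2^bw-\lfloor 2^bw\rfloor\bigr).
$$
Each term of the last sum is less than $1$, so $kw-q<s(k)$.

Now let $\rho$ be the number of $b\in B$ with $2^bw\ge1$. These indices
contribute at least $1,2,\dots,2^{\rho-1}$ to the first sum, so
$\rho\le\log_2(q+1)$. They contribute at most $\rho$ to the second sum. The other
indices contribute the numbers $2^bw<1$, which add up to less than $2$. Hence
$kw-q<\log_2(q+1)+2$.
\end{proof}

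\begin{example}
Take four voters and candidates $a\lhd a'\lhd b\lhd b'\lhd c\lhd c'$, where
$N_a=N_{a'}=\{1,2\}$, $N_b=N_{b'}=\{2,3\}$ and $N_c=N_{c'}=\{3,4\}$. The sequence
starts with $0,\frac12,\frac14,\frac34,\frac18,\frac58$, so the positions
$1,3,2,4,1,3$ are called. Up to exchanging copies, the ranking is
$a,c,b,c',a',b'$.
\end{example}

The same ranking is thus asymptotically proportional in two senses.

\begin{corollary}
Let $W_k$ be any prefix of the ranking in Theorem~\ref{thm:log}.
\begin{itemize}
\item[(1)] Every $\ell$-cohesive group has a member with utility greater than
$\ell-\log_2(\ell+1)-2$.
\item[(2)] For every $\varepsilon\in(0,1]$, the committee $W_k$ is in the
$(1+\varepsilon,\ \log_2(1/\varepsilon)+3)$-core.
\end{itemize}
\end{corollary}
\begin{proof}
For (1), let $T$ consist of $\ell$ common candidates. Some member has a utility
$u$ with $u+\log_2(u+1)+2>\ell$, and either $u>\ell$ or
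$\log_2(u+1)\le\log_2(\ell+1)$. For (2), note that
$\log_2(\varepsilon(q+1))\le\log_2(1+\varepsilon q)\le1+\varepsilon q$. The bound
in the proof of Theorem~\ref{thm:log} then gives
$kw<(1+\varepsilon)q+\log_2(1/\varepsilon)+3$, and Lemma~\ref{lem:main} applies.
\end{proof}

An additive error says little about voters whose utility is small. A different
sequence avoids it altogether.

\begin{theorem}\label{thm:ln2}
Given an LC profile, we can compute in polynomial time a ranking such that every
prefix is Pareto optimal and lies in the $(1/\ln2,\,1)$-core.
\end{theorem}
\begin{proof}
Following \citet{dBE49}, let $x_t$ be the fractional part of $\log_2(2t-1)$. The
integers $k,\dots,2k-1$ have distinct odd parts, so these odd parts are exactly
$1,3,\dots,2k-1$. Modulo $1$, the first $k$ points are therefore
$\log_2k,\dots,\log_2(2k-1)$. They cut the circle $\mathbb R/\mathbb Z$ into gaps
of lengths $\log_2(1+1/j)<1/(k\ln2)$, for $j=k,\dots,2k-1$. An interval of length
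$w$ that contains $q$ of the points is covered by $q+1$ consecutive gaps. Hence
$kw<(q+1)/\ln2$, and Lemmas~\ref{lem:po} and~\ref{lem:main} apply.

The positions can be computed exactly, since $\lfloor nx_t\rfloor$ equals
$\lfloor\log_2((2t-1)^n)\rfloor$ modulo $n$.
\end{proof}

No other fixed sequence does essentially better, even on party-list profiles.

\begin{proposition}\label{prop:lower}
There is a constant $\gamma>0$ such that the following holds for the rankings
defined by any sequence in $[0,1)$.
\begin{itemize}
\item[(1)] For infinitely many $k$ there is an LC profile for which $W_k$ is not
in the $(1,\gamma\log k)$-core.
\item[(2)] For every $\alpha$ with $1\le\alpha<1/\ln2$ there are an LC profile
and a size $k$ for which $W_k$ is not in the $(\alpha,1)$-core.
\end{itemize}
\end{proposition}
\begin{proof}
Fix $k$ and rationals $0\le y<z\le1$ with common denominator $n$. Split $[n]$
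into three consecutive parties, corresponding to $[0,y)$, $[y,z)$ and $[z,1)$,
and omit any party that is empty. Each party approves $k$ candidates of its own,
and $\lhd$ lists the candidates party by party. This profile satisfies
\eqref{eq:lc}. Each of the first $k$ calls elects a candidate of the party that
is called. So the voters of the middle party have utility $q$, the number of
indices $t\le k$ with $x_t\in[y,z)$.

\citet{Sch72} proved that there is an absolute constant $\gamma'>0$ with the
following property. For every sequence there are infinitely many $k$ such that,
for some $y'$, the number of the first $k$ points in $[0,y')$ differs from $ky'$
by at least $\gamma'\log k$. Then $[0,y')$ or $[y',1)$ has at least
$\gamma'\log k$ too few points. Shrinking this interval slightly gives rationals
$y<z$ with $q\le k(z-y)-\gamma'\log k+1$. The middle party can afford
$\lfloor k(z-y)\rfloor$ of its candidates, which is a gain of at least
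$\gamma'\log k-2$. This proves (1) with $\gamma=\gamma'/2$.

\citet{dBE49} proved that if $g_k$ is the largest gap between the first $k$
points of a sequence on $\mathbb R/\mathbb Z$, then $\limsup kg_k\ge1/\ln2$.
Applying this to $0,x_1,x_2,\dots$ gives $k$ and rationals $y<z$ with $q=0$ and
$k(z-y)\ge\alpha$. The middle party then deviates to a single candidate, which
proves (2).
\end{proof}

We finally ask how much structure is needed for picking to be stable. Fix a
priority order $\lhd$ on the candidates. When a voter \emph{picks}, she takes the
$\lhd$-largest available candidate that she approves, or any available candidate
if she approves none.

\begin{lemma}\label{lem:rr}
Suppose that $\calP$ satisfies \eqref{eq:tb}, and that $W$ is obtained by letting
every voter pick the same number of times, in any order. Then $W$ is in the core.
\end{lemma}
\begin{proof}
Let $S$ be non-empty with $u_i(T)>u_i(W)$ for all $i\in S$, and let
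$E=T\setminus W$. Every member of $S$ approves a candidate in $E$. Let $j_1$ be
the last voter in $S$, and let $S_1$ consist of the members of $S$ who approve a
candidate in $v_{j_1}\cap E$. Remove $S_1$ and repeat. This gives a partition
$S_1,\dots,S_r$ of $S$, where $j_h$ is the last voter in $S_h$ and the sets
$v_{j_h}\cap E$ are pairwise disjoint.

Suppose that $i\in S_h$ picks $d$, and let $c\in v_i\cap v_{j_h}\cap E$. As $c$ is
never picked, we have $d\in v_i$ and $c\lhd d$. Since $i\le j_h$, condition
\eqref{eq:tb} gives $d\in v_{j_h}$. Now apply Lemma~\ref{lem:count}, with $Q_h$
being the set of candidates picked by $S_h$. The members of $S$ pick $|W||S|/n$
candidates in total, so $|W||S|/n+r\le|T|$. Thus $S$ cannot afford $T$.
\end{proof}

\begin{theorem}\label{thm:tb}
Given a TB profile, we can compute in expected polynomial time a ranking such
that every prefix $W_k$ lies in the $(1,2\lambda_k)$-core, where
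$\lambda_k=\sqrt{2kL}+L$ and $L=\ln(4(n+1)m)$.
\end{theorem}
\begin{proof}
Take orders that satisfy \eqref{eq:tb}, and replace each candidate by $n$ copies
that are consecutive in $\lhd$. This preserves \eqref{eq:tb}. Let the voters pick
in $m$ rounds, with one pick per voter in each round. Let $U_k$ be the set of
$kn$ copies picked in the first $k$ rounds, and let $y_i(k)=u_i(U_k)/n$. Applying
Lemma~\ref{lem:rr} to $U_k$ and the set of all copies of $T$ shows that
\begin{equation}\label{eq:frac}
\text{no } S\neq\emptyset \text{ and } T\subseteq C \text{ have } |T|\le k|S|/n
\text{ and } u_i(T)>y_i(k) \text{ for all } i\in S.
\end{equation}

For each candidate, choose one of its copies uniformly and independently, and
rank the candidates by the time at which their chosen copies are picked. Let
$Y_k$ be the set of candidates whose chosen copy lies in $U_k$. Then $|Y_k|$ and
$u_i(Y_k)$ are sums of independent indicator variables, with means $k$ and
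$y_i(k)\le k$. By Bernstein's inequality, each of them differs from its mean by
$\lambda_k$ or more with probability at most
$$
2\exp\bigl(-\lambda_k^2/(2k+\lambda_k)\bigr)\le2e^{-L}.
$$
There are $(n+1)m$ such events, so with probability at least $1/2$ none occurs.
We can check this, and repeat the experiment until it holds.

Both $Y_k$ and $W_k$ are prefixes of the ranking, and their sizes differ by less
than $\lambda_k$. Hence $u_i(W_k)>y_i(k)-2\lambda_k$ for all $i$ and $k$, and the
theorem follows from \eqref{eq:frac}.
\end{proof}

Outside TB, every priority order leads to a linear error. We say that a profile
is \emph{derived} from $\calP$ if it is obtained by deleting voters and by
deleting or copying candidates. Copies inherit the priority of the original.

\begin{proposition}\label{prop:nottb}
Suppose that $\calP$ is not TB. For every priority order and every $k$ divisible
by $4$, there is a profile derived from $\calP$ in which no sequence of $k$ picks
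produces a committee in the $(1,k/4)$-core.
\end{proposition}
\begin{proof}
Take a cycle witnessing that $\calP$ is not TB, and let $c$ be the candidate with
the lowest priority on it. Two voters on the cycle approve $c$. Let $a$ and $b$
be their other candidates on the cycle. As $r\ge3$, each of $a$ and $b$ is
approved by exactly one of these two voters. Keep only these voters, and $k$
copies of each of $a$, $b$ and $c$.

Only copies of $a$ and $b$ are picked, so the two utilities add up to $k$. If
both are at least $k/4$, then both voters gain at least $k/4$ by deviating
together to the $k$ copies of $c$. Otherwise, the voter with the smaller utility
gains more than $k/4$ by deviating alone to $k/2$ copies of $c$.
\end{proof}

Condition \eqref{eq:tb} passes to derived profiles. Lemma~\ref{lem:rr} and
Proposition~\ref{prop:nottb} therefore give a characterization.

\begin{corollary}
A profile is TB if and only if it has a priority order under which, in every
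derived profile, letting all voters pick equally often produces a committee in
the core.
\end{corollary}

\section{Conclusions and Open Problems}
We have shown that on the interval domains of approval preferences, a single
ranking can be Pareto optimal at every committee size and core stable up to a
logarithmic error. The proof reduces stability against arbitrary coalitions to
the distribution of a sequence over intervals. Picking by a common priority order
remains stable on all totally balanced profiles, and on no larger class that is
closed under deletion and copying.

The main question left open is whether the error can be made constant, or removed
entirely, on CI and VI. By Proposition~\ref{prop:lower}, a rule that achieves this
through calls must adapt them to the profile. It would also be interesting to
bring the error in Theorem~\ref{thm:tb} down to a polylogarithmic one, and to
determine what is possible for possibly single-crossing profiles. For
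unrestricted profiles, the existence of a ranking that satisfies EJR at every
size is still open.

\begin{thebibliography}{99}

\bibitem[Avramidis et~al.(2026)]{ALSV26}
D.~Avramidis, A.~Lassota, U.~Schmidt-Kraepelin, and A.~Vetta.
\newblock Computing {T}hiele rules on interval elections and their generalizations.
\newblock arXiv:2605.03067, 2026.

\bibitem[Aziz et~al.(2017)]{ABC17}
H.~Aziz, M.~Brill, V.~Conitzer, E.~Elkind, R.~Freeman, and T.~Walsh.
\newblock Justified representation in approval-based committee voting.
\newblock \emph{Social Choice and Welfare}, 48(2):461--485, 2017.

\bibitem[Becker and Frank(2026)]{BF26}
P.~Becker and F.~Frank.
\newblock Efficient and proportional approval ranking.
\newblock arXiv:2612.35194, 2026.

\bibitem[Becker et~al.(2026)]{BGP26}
P.~Becker, M.~Greger, and D.~Peters.
\newblock Existence of the core in approval-based committee elections.
\newblock arXiv:2609.11912, 2026.

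\bibitem[Booth and Lueker(1976)]{BL76}
K.~Booth and G.~Lueker.
\newblock Testing for the consecutive ones property, interval graphs, and graph
planarity using {PQ}-tree algorithms.
\newblock \emph{Journal of Computer and System Sciences}, 13(3):335--379, 1976.

\bibitem[Brill et~al.(2024)]{BGPSW24}
M.~Brill, P.~G\"olz, D.~Peters, U.~Schmidt-Kraepelin, and K.~Wilker.
\newblock Approval-based apportionment.
\newblock \emph{Mathematical Programming}, 203:77--105, 2024.

\bibitem[de~Bruijn and Erd\H{o}s(1949)]{dBE49}
N.~G. de~Bruijn and P.~Erd\H{o}s.
\newblock Sequences of points on a circle.
\newblock \emph{Indagationes Mathematicae}, 11:46--49, 1949.

\bibitem[Elkind and Lackner(2015)]{EL15}
E.~Elkind and M.~Lackner.
\newblock Structure in dichotomous preferences.
\newblock In \emph{IJCAI'15}, pages 2019--2025, 2015.
\newblock Full version: arXiv:1505.00341.

\bibitem[Hoffman et~al.(1985)]{HKS85}
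A.~J. Hoffman, A.~W.~J. Kolen, and M.~Sakarovitch.
\newblock Totally-balanced and greedy matrices.
\newblock \emph{SIAM Journal on Algebraic and Discrete Methods}, 6(4):721--730, 1985.

\bibitem[Lackner and Skowron(2023)]{LS23}
M.~Lackner and P.~Skowron.
\newblock \emph{Multi-Winner Voting with Approval Preferences}.
\newblock Springer, 2023.

\bibitem[Lubiw(1987)]{Lub87}
A.~Lubiw.
\newblock Doubly lexical orderings of matrices.
\newblock \emph{SIAM Journal on Computing}, 16(5):854--879, 1987.

\bibitem[Manurangsi and Sornat(2026)]{MS26}
P.~Manurangsi and K.~Sornat.
\newblock Polynomial-time algorithm for {T}hiele voting rules with voter interval
preferences.
\newblock arXiv:2604.05953, 2026.

\bibitem[Peters(2018)]{Pet18}
D.~Peters.
\newblock Single-peakedness and total unimodularity: New polynomial-time
algorithms for multi-winner elections.
\newblock In \emph{AAAI'18}, 2018.

\bibitem[Pierczy\'nski and Skowron(2022)]{PS22}
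G.~Pierczy\'nski and P.~Skowron.
\newblock Core-stable committees under restricted domains.
\newblock In \emph{WINE'22}, 2022.

\bibitem[Schmidt(1972)]{Sch72}
W.~M. Schmidt.
\newblock Irregularities of distribution, {VII}.
\newblock \emph{Acta Arithmetica}, 21:45--50, 1972.

\bibitem[Sch\"unke(2026)]{Sch26}
J.~Sch\"unke.
\newblock Pareto optimality in approval-based multiwinner voting.
\newblock arXiv:2605.30490, 2026.

\bibitem[Skowron(2021)]{Sko21}
P.~Skowron.
\newblock Proportionality degree of multiwinner rules.
\newblock In \emph{EC'21}, 2021.

\bibitem[Skowron et~al.(2017)]{SLB17}
P.~Skowron, M.~Lackner, M.~Brill, D.~Peters, and E.~Elkind.
\newblock Proportional rankings.
\newblock In \emph{IJCAI'17}, 2017.

\bibitem[van~der Corput(1935)]{vdC35}
J.~G. van~der Corput.
\newblock Verteilungsfunktionen {I}.
\newblock \emph{Proceedings of the Koninklijke Akademie van Wetenschappen te
Amsterdam}, 38:813--821, 1935.

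\end{thebibliography}

\end{document}
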